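\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Tight Bounds for Competitive Sequencing with Noisy Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In contract scheduling, the basic example of a competitive sequencing problem, one chooses an increasing sequence of running times without knowing when the computation will be interrupted. We study the setting in which the scheduler may first ask $k$ binary queries, up to $H$ of which are answered incorrectly. The known upper and lower bounds on the amount by which the optimal ratio exceeds $1$ are, in general, exponentially far apart.

We determine this amount up to an absolute constant factor for all $k$ and $H$, and we do the same for schedules that must remain robust to arbitrary errors. For $H=o(k)$ we also obtain the leading constant. The main tool is a strategy for the R\'enyi--Ulam game that meets Berlekamp's bounds within a constant factor, for any number of lies. Last, we show that the optimal ratio jumps at error fraction $1/3$. Below it the ratio tends to $1$, whereas for every fraction in $[1/3,2/5)$ it tends to $1.4655\ldots$, the real root of $x^3=x^2+1$.
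\end{abstract}

\section{Introduction}

An online algorithm can benefit greatly from a few bits of information about its input. Advice complexity measures this benefit when the bits are correct~\cite{survey}. The untrusted advice model~\cite{ADJKR}, like the study of algorithms with predictions~\cite{LV}, also asks what happens when they are chosen by an adversary. This paper concerns the ground between these extremes.

\subsection{Online computation with noisy advice}

In the noisy advice model~\cite{AK21,AAK}, the algorithm receives the responses to $k$ binary queries and knows that at most $H$ of them are wrong. In the \emph{standard} version, nothing is required if there are more errors. In the \emph{robust} version, the algorithm must also have ratio at most $r$ whatever the responses are. We allow adaptive queries about arbitrary subsets of inputs, which is the setting of the lower bound of~\cite{AAK}.

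\subsection{Competitive sequencing and earlier bounds}

A contract algorithm is given its running time in advance, and is useless if stopped early. To tolerate an interruption at an unknown time $T$, one runs it repeatedly with increasing running times~\cite{RZ}. The acceleration ratio compares $T$ to the longest run completed by then. Without advice the best ratio is $4$, and the problem is essentially that of online bidding~\cite{CK}.

Let $\rho(k,H)$ be the optimal ratio with noisy advice, and $\rho_r(k,H)$ its robust counterpart. Write
\[
V(k,H)=\sum_{j=0}^{H}\binom kj,\qquad L=\frac{2^k}{V(k,H)},\qquad f(x)=\frac{(1+x)^{1+1/x}}{x},
\]
so that $f(x)-1\sim(\ln x)/x$. Improving on~\cite{AK21}, Angelopoulos, Ars\'enio and Kamali~\cite{AAK} proved, for $H\le k/2$, that
\begin{equation}\label{eq:old}
f(L)\le\rho(k,H)\le f\Big(\frac{2^k}{1+2^HV(k-H,H)}\Big).
\end{equation}
The same bounds are given for online bidding in~\cite{AK23}, and we know of no later improvement.

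The proof of~\eqref{eq:old} relies on the analysis of searching with lies by Rivest et al.~\cite{RMKWS}. Let $N(k,H)$ be the largest number of elements among which one can be identified with $k$ questions and $H$ lies. Berlekamp~\cite{Ber} bounded $N$ from above by his volume and translation bounds, and constructed a table of winning positions. Together with Zigangirov's strategy~\cite{Zig}, this determines $\lim\frac1k\log N$ when $H/k$ converges. Spencer~\cite{Spe} solved the game for fixed $H$ and large $k$. See also~\cite{SW,Mut} and the survey~\cite{Pelc}. We are not aware of an earlier estimate of $N$ that is tight within a constant factor uniformly in $k$ and $H$.

\subsection{Contributions}

Let $\phi=(1+\sqrt5)/2$, $\tau_0=(3-\sqrt5)/4\approx0.191$, and
\[
B=B(k,H)=\begin{cases}
2^k/V(k,H)&\text{if }H\le\tau_0k,\\
\sqrt{k-3H}\;\phi^{\,k-3H}&\text{if }\tau_0k<H<k/3,\\
1&\text{if }H\ge k/3.
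\end{cases}
\]
For $r\ge4$, let $\zeta_1\le\zeta_2$ be the roots of $x^2-rx+r$. Our main result closes the gap in~\eqref{eq:old}.

\begin{theorem}\label{thm:main}
For all $k\ge1$ and $0\le H\le k$,
\[
\rho(k,H)-1=\Theta\Big(\frac{\ln(1+B)}{B}\Big)
\qquad\text{and}\qquad
\rho_r(k,H)-\zeta_1=\Theta\Big(\frac1B\Big).
\]
The constants in the first estimate are absolute, and those in the second depend only on $r$. Moreover, if $k\to\infty$ and $H=o(k)$, then $\rho-1\sim(\ln L)/L$ and $\rho_r-\zeta_1\sim(\zeta_1\ln\zeta_2)/L$.
\end{theorem}

The proof has two parts. In Section~\ref{sec:reduction} we show that $N(k,H)$ governs the optimal ratio. The lower bound there does not go through fault-tolerant scheduling, as that of~\cite{AAK} does. Instead, it exhibits $N+1$ interruption times, no two of which can be served by the same schedule. In Section~\ref{sec:noisy} we prove that $N=\Theta(B)$. The new ingredient is a strategy that maintains an explicit bound on the number of candidates with at most $h$ lies, for all $h$ at once.

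For $H\ge k/3$, Theorem~\ref{thm:main} says only that the ratio is bounded away from $1$. In Section~\ref{sec:third} we find its limit on an interval of error fractions. Let $\psi=1.4655\ldots$ be the real root of $x^3=x^2+1$.

\begin{theorem}\label{thm:psi}
If $k\le3H+1$, then $\rho(k,H)\ge\psi$. For every fixed $\tau<2/5$, we have $\rho(k,H)\le\psi+o(1)$ as $k\to\infty$, uniformly over $H\le\tau k$.
\end{theorem}

Three questions remain open. For a fixed error fraction in $(0,1/3)$, we obtain the order of $\rho-1$, but its leading constant only in terms of $N$. We do not find the limit of $\rho$ for fractions in $[2/5,1/2)$. Finally, the upper bound in~\eqref{eq:old} needs only comparison queries, and we do not know whether ours can be attained with them.

\section{Preliminaries}

A \emph{schedule} is an increasing sequence $X=(x_i)_{i\ge0}$ of positive contract lengths. Contract $i$ completes at time $S_i=x_0+\dots+x_i$. Interruptions occur at times $T\ge1$, and we require $x_0\le1$. This normalization plays no role in our lower bounds, which use only arbitrarily large $T$. Let $\ell(X,T)$ be the length of the longest contract completed by time $T$. We say that $X$ \emph{serves $T$ with ratio $\rho$} if $T\le\rho\,\ell(X,T)$, and that $X$ is \emph{$r$-robust} if it serves every $T\ge1$ with ratio $r$.

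A \emph{strategy} asks $k$ adaptive queries of the form ``is $T\in Q$?'' and then selects a schedule. It has ratio $\rho$ if the selected schedule serves $T$ with ratio $\rho$ whenever at most $H$ responses are wrong. The infimum of such ratios is $\rho(k,H)$. Restricting to strategies whose $2^k$ schedules are all $r$-robust gives $\rho_r(k,H)$. We will use the identities $1/\zeta_1+1/\zeta_2=1$ and $\zeta_2^2/(\zeta_2-1)=r$.

In the \emph{liar game}, a questioner asks subset queries about one of $n$ elements. Each response charges one \emph{lie} to every element that it contradicts. An element is a \emph{candidate} while it has at most $H$ lies. Thus $N(k,H)$ is the largest $n$ for which the questioner can leave at most one candidate after $k$ queries. We write $F_t(h)$ for the number of elements with at most $h$ lies after $t$ queries, and set $F_t(-1)=0$.

\section{From contract scheduling to the liar game}\label{sec:reduction}

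The upper bound in this section uses the queries to select one of $N$ shifted geometric schedules, as in~\cite{AK21,AAK}. For the lower bound, the idea is that two times at a moderate distance are too far apart to share a contract, and too close to have one each. In the robust model we also need the following growth property, which is related to those in~\cite{ADJKR,AAK}.

\begin{lemma}[Appendix]\label{lem:growth}
Every $r$-robust schedule satisfies $\liminf_i S_i/x_i\ge\zeta_1$.
\end{lemma}

\begin{theorem}\label{thm:reduction}
Let $N=N(k,H)$, $\rho=\rho(k,H)$ and $\rho_r=\rho_r(k,H)$. Then
\[
\rho^N(\rho-1)\ge1,\qquad \rho\le f(N),\qquad
\zeta_1\zeta_2^{1/(N+\zeta_2)}\le\rho_r\le\zeta_1\zeta_2^{1/N}.
\]
\end{theorem}

\begin{proof}
We start with the upper bounds. Fix $b>1$, and use the queries to identify $a=\lfloor N\log_bT\rfloor\bmod N$. Run the schedule $x_j=(1-1/b)\,b^{\,j-1+a/N}$, for which $S_j<b^{\,j-1+a/N}$. For some $j\ge1$ we have $b^{\,j-1+a/N}\le T<b^{\,j-1+(a+1)/N}$, so the ratio is at most $b^{1+1/N}/(b-1)$. Each of these schedules is $b^2/(b-1)$-robust. Take $b=N+1$ in the standard model, and $b=\zeta_2$ in the robust one.

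For the lower bounds, let $\zeta=1$ in the standard model and $\zeta=\zeta_1$ in the robust one. Consider a strategy of ratio $R$, and fix $0<z<\zeta$. By Lemma~\ref{lem:growth}, all its schedules satisfy $S_i\ge zx_i$ for large $i$. It follows that $R\ge z$, and hence $R\ge\zeta$.

Suppose that one of these schedules serves two large times $T<T'$ with ratio $R$. Let $x_i$ and $x_{i'}$ be its longest contracts completed by $T$ and $T'$.
\begin{itemize}
\item If $i=i'$, then $T'\le Rx_i\le RS_i/z\le RT/z$.
\item If $i<i'$, then $T'\ge S_i+x_{i'}\ge zT/R+T'/R$, that is, $(R-1)T'\ge zT$.
\end{itemize}
If $R^N(R-1)<\zeta^{N+1}$, we can choose $z<\zeta$ and $\beta>R/z$ with $\beta^N(R-1)<z$. For large $T$, no schedule of the strategy then serves two of the times $T,\beta T,\dots,\beta^NT$. The selected schedule therefore identifies one among $N+1$ times, which contradicts the definition of $N$. Hence $R^N(R-1)\ge\zeta^{N+1}$.

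This is the claim in the standard model. In the robust model, write $R=\zeta_1e^\delta$ with $\delta\ge0$. The inequality becomes $e^{N\delta}\big(1+\zeta_2(e^\delta-1)\big)\ge\zeta_2$. By Bernoulli's inequality, $e^{(N+\zeta_2)\delta}\ge\zeta_2$.
\end{proof}

\begin{corollary}\label{cor:reduction}
We have $\rho-1=\Theta(\ln(1+N)/N)$ and, for fixed $r$, $\rho_r-\zeta_1=\Theta(1/N)$. As $N\to\infty$, $\rho-1\sim(\ln N)/N$ and $\rho_r-\zeta_1\sim(\zeta_1\ln\zeta_2)/N$.
\end{corollary}

\begin{proof}
For $\varepsilon=\rho-1$ we have $\varepsilon e^{N\varepsilon}\ge1$, so $\varepsilon\ge(\ln N-\ln\ln N)/N$ when $N\ge3$. The remaining estimates are immediate from Theorem~\ref{thm:reduction}.
\end{proof}

\section{Contract scheduling with noisy advice}\label{sec:noisy}

It remains to estimate $N(k,H)$. A strategy for the questioner gives the upper bound on the ratio (Section~\ref{sec:upper}), and a strategy for the responder gives the lower bound (Section~\ref{sec:lower}).

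\subsection{Upper bound}\label{sec:upper}

Ideally, each query would halve the set of elements with exactly $h$ lies, for every $h$. This fails for the few elements with the fewest lies. In particular, one element may run far ahead, and the queries must then be biased against its closest rivals. We bound $F_t(h)$ by a sum of two terms. The first is a small integer table, which takes care of the leading elements and of rounding. The second is the ideal count, damped while one element is ahead.

Working with cumulative counts lets us treat each value of $h$ separately.

\begin{lemma}\label{lem:split}
Let $G^+(h)$ and $G^-(h)$ be integers such that, for all $h\in[0,H]$,
\begin{equation}\label{eq:split}
F_t(h-1)\le\min\{G^+(h),G^-(h)\},\qquad F_t(h)+F_t(h-1)\le G^+(h)+G^-(h).
\end{equation}
Then there is a query after which $F_{t+1}\le G^+$ on $[0,H]$ if the response is yes, and $F_{t+1}\le G^-$ on $[0,H]$ if it is no.
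\end{lemma}

\begin{proof}
Include in the query $U_h$ of the elements with exactly $h$ lies. Then $F_{t+1}(h)$ equals $F_t(h-1)+U_h$ after yes, and $F_t(h)-U_h$ after no. We thus need
\[
\max\{0,\,F_t(h)-G^-(h)\}\le U_h\le\min\{F_t(h),\,G^+(h)\}-F_t(h-1).
\]
By~\eqref{eq:split}, such an integer exists.
\end{proof}

The questioner keeps a \emph{counter} $u\ge0$. If $u\le1$, the counter increases by $1$ after either response. If $u\ge2$, it increases by $1$ after yes and decreases by $2$ after no. This rule comes from Berlekamp's table~\cite{Ber}. The following is a thinned, cumulative variant of that table, whose entries grow linearly rather than exponentially.

\begin{definition}
Let $a(x)=1$ for $x\le-2$, $a(-1)=2$, and $a(x)=3x+4$ for $x\ge0$. For $i<0$, let $A_u(i)=0$. For $i\ge0$, let
\[
A_0(i)=\max\{4,6i+2\},\qquad A_1(i)=\max\{2,6i\},\qquad A_u(i)=a(2i-u)\quad(u\ge2).
\]
\end{definition}

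Each $A_u$ is nondecreasing, and $A_u(i)\le6i+4$ for $i\ge0$.

\begin{lemma}[Appendix]\label{lem:table}
Let $A^+=A_{u+1}(i)$. Let $A^-=A^+$ if $u\le1$, and $A^-=A_{u-2}(i-1)$ if $u\ge2$. Then
\[
A_u(i-1)\le\min\{A^+,A^-\}\qquad\text{and}\qquad A_u(i)+A_u(i-1)\le A^++A^-.
\]
The second inequality is strict if $2i-u\ge3$.
\end{lemma}

We now define the second term. Fix integers $s\ge1$ and $t_0\ge0$. For Theorem~\ref{thm:omega} we only need $s=1$, in which case $\Gamma=3$ below. Set
\[
g=(9/8)^{1/3}>1.04,\qquad\mu=(9/8)^s,\qquad\Gamma=32\mu-33,\qquad t_h=t_0+3sh,
\]
and define the ideal count
\[
Y_t(h)=n2^{-t}\sum_{j=0}^h\binom tj\Gamma^{h-j},\qquad Y_t(-1)=0.
\]
It satisfies
\begin{equation}\label{eq:Y}
Y_{t+1}(h)=\tfrac12\big(Y_t(h)+Y_t(h-1)\big),\qquad Y_t(h)\ge\Gamma\,Y_t(h-1).
\end{equation}
Start the counter at the value $u\in\{0,1,2\}$ for which $3$ divides $u+t_0-2$. At time $t$, with counter $u$, we associate to each $h$ the quantities
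\[
v=t_h-t-2,\qquad i=\frac{u+v}3,\qquad\sigma=g^{-v},\qquad w=\frac{3^{u/3}\sigma}{200},\qquad C=Y_t(h)\,\frac{1+\sigma}{1+w}.
\]
A query decreases $v$ by $1$ and multiplies $\sigma$ by $g$. If the counter increases, then $i$ is unchanged and $w$ is multiplied by $3/2$. If it decreases, then $i$ drops by $1$ and $w$ is multiplied by $1/2$. In particular, $i$ is always an integer. The two multipliers of $w$ average to $1$, so by convexity the damping factor $1/(1+w)$ costs nothing when $u\ge2$. The factor $1+\sigma$ pays for the steps with $u\le1$.

\begin{theorem}\label{thm:invariant}
Suppose that $Y_{t_h}(h)\le2^{-14}$ for all $h\in[0,H]$. Then the questioner can ensure that, at all times $t$ and for all $h\in[0,H]$,
\begin{equation}\label{eq:inv}
F_t(h)\le A_u(i)+C.
\end{equation}
Moreover, $C<1$ whenever $2i-u\le2$. Consequently, $F_t(h)=0$ if $i<0$, $F_t(h)\le1$ if $2i-u\le-2$, and $F_{t_H}(H)\le1$.
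\end{theorem}

\begin{proof}
We first bound $C$. By~\eqref{eq:Y}, $Y_t(h)/2\le Y_{t+1}(h)\le Y_t(h)$, so the hypothesis gives $Y_t(h)\le2^{-14}\,2^{\max\{v+2,0\}}$. If $v\le0$, then $\sigma\ge1$, and $C\le2\sigma Y_t(h)/w\le1600\cdot2^{-14}<1$. If $v>0$, then $\sigma<1$, and since $2g=3^{2/3}$,
\[
C\le\frac{2Y_t(h)}w\le1600\cdot2^{-14}\,(2g)^v\,3^{-u/3}=1600\cdot2^{-14}\,3^{2i-u}.
\]
For $2i-u\le2$, this is at most $14400/16384<1$.

We prove~\eqref{eq:inv} by induction on $t$. Initially $u\le2$, so $w\le\sigma$ and $C\ge Y_0(h)\ge n$. For the inductive step, fix $h$, and let $v,i,\sigma,w,C$ be the associated quantities at time $t$. At $h-1$, the quantities $i,\sigma,w$ become $i-s,\mu\sigma,\mu w$. Let $C_1$ be the value of $C$ there, with $C_1=0$ if $h=0$. Then
\[
F_t(h)\le A_u(i)+C,\qquad F_t(h-1)\le A_u(i-1)+C_1.
\]
After yes and no, the right-hand side of~\eqref{eq:inv} becomes $A^++C^+$ and $A^-+C^-$, respectively. Here $A^\pm$ are as in Lemma~\ref{lem:table}, and
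\[
C^\pm=Y'\,\frac{1+g\sigma}{1+w^\pm},\qquad Y'=Y_{t+1}(h),\qquad w^+=\tfrac32w,\qquad
w^-=\begin{cases}\frac32w&\text{if }u\le1,\\ \frac12w&\text{if }u\ge2.\end{cases}
\]
It suffices to verify~\eqref{eq:split} for $G^\pm(h)=\lfloor A^\pm+C^\pm\rfloor$. By~\eqref{eq:Y},
\begin{equation}\label{eq:steep}
Y_t(h-1)\le\frac{2Y'}{\Gamma+1}=\frac{Y'}{16(\mu-1)}.
\end{equation}

\emph{First condition.} Using~\eqref{eq:steep} and $\mu/(\mu-1)\le9$, we obtain
\[
C_1\le\mu\,Y_t(h-1)\,\frac{1+\sigma}{1+w}\le\frac9{16}\,Y'\,\frac{1+\sigma}{1+w}\le\frac23\,Y'\,\frac{1+\sigma}{1+w}\le C^\pm.
\]
With Lemma~\ref{lem:table}, this gives $F_t(h-1)\le A^\pm+C^\pm$, and $F_t(h-1)$ is an integer.

\emph{Second condition, when $2i-u\le2$.} Here $C<1$ and $C_1<1$. Hence
\[
F_t(h)+F_t(h-1)\le A_u(i)+A_u(i-1)\le A^++A^-\le G^+(h)+G^-(h).
\]

\emph{Second condition, when $2i-u\ge3$.} We claim that $C+C_1\le C^++C^-$. By~\eqref{eq:steep},
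\[
C+C_1\le\frac{2Y'(1+\sigma)+(\mu-1)\sigma Y_t(h-1)}{1+w}\le2Y'\,\frac{1+\frac{33}{32}\sigma}{1+w}.
\]
If $u\ge2$, convexity gives $C^++C^-\ge2Y'(1+g\sigma)/(1+w)$, and the claim follows from $g>33/32$. If $u\le1$, then $v=3i-u>0$, so $\sigma\le1$ and $w\le\sigma/128$. Therefore
\[
\Big(1+\frac{33}{32}\sigma\Big)\frac{1+\frac32w}{1+w}\le\Big(1+\frac{33}{32}\sigma\Big)\Big(1+\frac\sigma{256}\Big)\le1+1.04\,\sigma\le1+g\sigma,
\]
and the claim follows again. The strict inequality in Lemma~\ref{lem:table} now yields
\[
F_t(h)+F_t(h-1)\le(A^++C^+)+(A^-+C^-)-1<G^+(h)+G^-(h)+1.
\]
Since the left-hand side is an integer, the induction is complete.

For the consequences, note that $A_u(i)=0$ if $i<0$, and $A_u(i)=1$ if $i\ge0$ and $2i-u\le-2$. At $t=t_H$ and $h=H$ we have $v=-2$, so either $i<0$ or $2i-u=v-i\le-2$.
\end{proof}

Taking $s=1$ and $t_0=k-3H$, and estimating the binomial sums, gives the following.

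\begin{theorem}[Appendix]\label{thm:omega}
There is an absolute constant $c>0$ such that $N(k,H)\ge cB(k,H)$ for all $k$ and $H$.
\end{theorem}

\subsection{Lower bound}\label{sec:lower}

The responder's strategy is Berlekamp's~\cite{Ber}. It first keeps many elements at few lies, and then plays on three of them. We include the short argument in the form that we need.

\begin{lemma}\label{lem:responder}
(i) The responder can answer the first $t$ queries so that $F_t(h)\ge nV(t,h)/2^t$.
(ii) If three elements each have at most $H-j$ lies, where $j\ge0$, then the responder can keep two candidates for $3j+1$ further queries. In particular, $N(k,H)\le2$ if $k\le3H+1$.
\end{lemma}

\begin{proof}
For (i), answer uniformly at random. The number of lies of each element is then binomial, so the expectation of $F_t(h)$ is $nV(t,h)/2^t$.

For (ii), give each of the three elements $j+1$ credits, and let each lie cost one credit. While all three have credit, answer in agreement with at least two of them. When only two have credit, agree with one whose credit is smallest. Each query costs at most one credit in total, and two elements retain credit as long as the total is at least $2$. The total starts at $3j+3$.
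\end{proof}

\begin{theorem}[Appendix]\label{thm:O}
There is an absolute constant $c'$ such that $N(k,H)\le c'B(k,H)$ for all $k$ and $H$.
\end{theorem}

\subsection{Extensions and comparison of the bounds}

\subsubsection{The leading constant for sublinear error}

With a larger value of $s$, Theorem~\ref{thm:invariant} loses asymptotically nothing when $H=o(k)$. We stop the strategy a constant number of queries before the end. At that point, either one candidate is left, or all candidates have used up their lies and binary search applies. For fixed $H$, the next result is contained in~\cite{Spe}.

\begin{theorem}[Appendix]\label{thm:sharp}
If $k\to\infty$ and $H=o(k)$, then $N(k,H)\sim L$.
\end{theorem}

Theorem~\ref{thm:main} now follows from Corollary~\ref{cor:reduction} and Theorems~\ref{thm:omega}, \ref{thm:O} and~\ref{thm:sharp}.

\subsubsection{Comparison with the earlier bounds}

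For $H\le\tau_0k$, Theorem~\ref{thm:main} shows that the lower bound in~\eqref{eq:old} gives the correct order of $\rho-1$. For a fixed fraction $\tau=H/k\in(\tau_0,1/3)$, both sides of~\eqref{eq:old} are off by exponential factors. Write $\rho-1=2^{-(E+o(1))k}$, and let $\mathcal H$ be the binary entropy function. For $\tau<1/3$, \eqref{eq:old} gives
\[
(1-\tau)\Big(1-\mathcal H\Big(\frac\tau{1-\tau}\Big)\Big)\le E\le1-\mathcal H(\tau).
\]
The true value is the Berlekamp--Zigangirov rate, namely $1-\mathcal H(\tau)$ for $\tau\le\tau_0$ and $(1-3\tau)\log_2\phi$ for $\tau_0\le\tau<1/3$. For example:
\begin{center}
\begin{tabular}{c|ccc}
$\tau$&$0.10$&$0.25$&$0.30$\\\hline
range of $E$ given by~\eqref{eq:old}&$[0.447,0.531]$&$[0.061,0.189]$&$[0.010,0.119]$\\
value of $E$&$0.531$&$0.174$&$0.069$
\end{tabular}
\end{center}
Theorem~\ref{thm:main} also shows that $\rho\to1$ if and only if $k-3H\to\infty$. This corrects a remark in~\cite[Section~4.3.2]{AAK}, according to which the ratio tends to $1$ for all $\tau\le1/2$. The entropy estimate used there requires $\tau<1/3$.

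\section{Error fractions beyond one third}\label{sec:third}

When $k\le3H+1$, we have $N\le2$, and the geometric schedules of Section~\ref{sec:reduction} give at best $f(2)\approx2.598$. To do better, we no longer try to locate the interruption. We narrow it down to two possibilities and build a schedule for both. Scheduling for several possible interruption times was studied in~\cite{ABDS}, and Gupta and Zhang~\cite{GZ} showed that a list of two can be reached for error fractions below $3/7$. We need more than a short list, since we must also avoid the pairs that no good schedule can serve. These pairs will form a triangle-free graph.

\begin{lemma}[Appendix]\label{lem:graph}
Fix a triangle-free graph on $n$ elements, and $\tau<2/5$. For all sufficiently large $k$ and all $H\le\tau k$, the questioner can ensure that the candidates after $k$ queries form an independent set of size at most $2$.
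\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:psi}]
If $k\le3H+1$, then Lemma~\ref{lem:responder} and Theorem~\ref{thm:reduction} give $\rho^2(\rho-1)\ge1$, that is, $\rho\ge\psi$.

For the upper bound, fix an integer $p\ge3$, and let $\beta=\psi^{1/p}$, $n=2p^2$ and $\varepsilon=\psi^{-p}$. The \emph{class} of $T$ is $\lfloor\log_\beta T\rfloor\bmod n$. Join two classes if their cyclic distance is strictly between $p$ and $2p$. This graph has no triangle. Indeed, a triangle would cut the cycle into three arcs, each longer than $p$. The longest arc would have length at least $n/3\ge2p$, and the other two would add up to more than $2p$, so the endpoints of the longest arc would not be adjacent.

By Lemma~\ref{lem:graph}, for large $k$ the queries confine the class of $T$ to a set $\{a,a+d\}$ modulo $n$. Here $0\le a<n$, $0\le d\le p^2$, and either $d\le p$ or $d\ge2p$. For $j\ge-1$, let $T_j=\beta^{a+jn}$ and $T_j'=\beta^dT_j$. Then $T'_{j-1}\le\varepsilon T_j$, and $T$ lies in $[T_j,\beta T_j)$ or in $[T_j',\beta T_j')$ for some $j\ge-1$.

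The schedule consists of blocks $j=-1,0,1,\dots$. We show by induction that block $j$ ends by time $T_j'$, so we may assume that it starts by time $\varepsilon T_j$.
\begin{itemize}
\item If $d\le p$, block $j$ is a single contract of length $(1-\varepsilon)T_j$. It ends by $T_j$, and $T_j'\le\psi T_j$.
\item If $d\ge2p$, block $j$ has two contracts, of lengths $(1-\varepsilon)T_j/\psi$ and $(1-\varepsilon)T_j'/\psi$. The first ends by $T_j$. Since $T_j\le\psi^{-2}T_j'$ and $\psi^{-3}+\psi^{-1}=1$, the second ends by $T_j'$.
\end{itemize}
In both cases, $T$ is served with ratio $\beta\psi/(1-\varepsilon)$, which tends to $\psi$ as $p\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAK} S. Angelopoulos, D. Ars\'enio and S. Kamali. Competitive sequencing with noisy advice. arXiv:2111.05281, 2021.
\bibitem{ABDS} S. Angelopoulos, M. Bienkowski, C. D\"urr and B. Simon. Contract scheduling with distributional and multiple advice. arXiv:2404.12485, 2024.
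\bibitem{ADJKR} S. Angelopoulos, C. D\"urr, S. Jin, S. Kamali and M. Renault. Online computation with untrusted advice. ITCS, 2020.
\bibitem{AK21} S. Angelopoulos and S. Kamali. Contract scheduling with predictions. AAAI, 2021.
\bibitem{AK23} S. Angelopoulos and S. Kamali. R\'enyi-Ulam games and online computation with imperfect advice. arXiv:2301.01631, 2023.
\bibitem{Ber} E. R. Berlekamp. Block coding for the binary symmetric channel with noiseless, delayless feedback. In \emph{Error Correcting Codes}, Wiley, 1968. See also his Ph.D. thesis, MIT, 1964.
\bibitem{survey} J. Boyar, L. M. Favrholdt, C. Kudahl, K. S. Larsen and J. W. Mikkelsen. Online algorithms with advice: a survey. \emph{SIGACT News} 47, 2016.
\bibitem{CK} M. Chrobak and C. Kenyon-Mathieu. Competitiveness via doubling. \emph{SIGACT News} 37, 2006.
\bibitem{GZ} M. Gupta and R. Y. Zhang. List decoding bounds for binary codes with noiseless feedback. ITCS, 2025.
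\bibitem{LW} N. Littlestone and M. K. Warmuth. The weighted majority algorithm. \emph{Inform. and Comput.} 108, 1994.
\bibitem{LV} T. Lykouris and S. Vassilvitskii. Competitive caching with machine learned advice. ICML, 2018.
\bibitem{Mut} S. Muthukrishnan. On optimal strategies for searching in presence of errors. SODA, 1994.
\bibitem{Pelc} A. Pelc. Searching games with errors---fifty years of coping with liars. \emph{Theoret. Comput. Sci.} 270, 2002.
\bibitem{RMKWS} R. L. Rivest, A. R. Meyer, D. J. Kleitman, K. Winklmann and J. Spencer. Coping with errors in binary search procedures. \emph{J. Comput. System Sci.} 20, 1980.
\bibitem{RZ} S. J. Russell and S. Zilberstein. Composing real-time systems. IJCAI, 1991.
\bibitem{Spe} J. Spencer. Ulam's searching game with a fixed number of lies. \emph{Theoret. Comput. Sci.} 95, 1992.
\bibitem{SW} J. Spencer and P. Winkler. Three thresholds for a liar. \emph{Combin. Probab. Comput.} 1, 1992.
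\bibitem{Zig} K. Sh. Zigangirov. On the number of correctable errors for transmission over a binary symmetrical channel with feedback. \emph{Probl. Inf. Transm.} 12, 1976.
\end{thebibliography}

\appendix

\section{Omitted proofs of Section~\ref{sec:reduction}}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Let $a_i=S_i/x_i\ge1$. An interruption just before $S_{i+1}$ shows that $S_{i+1}\le rx_i$ for large $i$. Hence
\[
\frac1{a_{i+1}}=1-\frac{S_i}{S_{i+1}}\le1-\frac{a_i}r.
\]
Thus $a=\liminf a_i$ satisfies $1/a\le1-a/r$. Equivalently, $a^2-ra+r\le0$, which implies $a\ge\zeta_1$.
\end{proof}

\section{Omitted proofs of Section~\ref{sec:noisy}}

\begin{proof}[Proof of Lemma~\ref{lem:table}]
For $i<0$, all terms vanish. For $i=0$, the first inequality is trivial and the second is an equality. Let $i\ge1$, and write $\Delta=A^++A^--A_u(i)-A_u(i-1)$.

For $u\ge4$, put $x=2i-u$. Then $A_u(i)=A^-=a(x)$, $A^+=a(x-1)$ and $A_u(i-1)=a(x-2)$. Both inequalities follow from the monotonicity of $a$, and $\Delta=a(x-1)-a(x-2)>0$ when $x\ge0$.

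For $u\le3$, we read the values from the following table.
\begin{center}
\begin{tabular}{c|ccc||ccc}
&\multicolumn{3}{c||}{$A_u(i)$}&\multicolumn{3}{c}{$\Delta$}\\
$u$&$i=0$&$i=1$&$i\ge2$&$i=1$&$i=2$&$i\ge3$\\\hline
0&4&8&$6i+2$&0&2&2\\
1&2&6&$6i$&0&2&2\\
2&1&4&$6i-2$&1&1&1\\
3&1&2&$6i-5$&0&1&2\\
4&1&1&$6i-8$&&&
\end{tabular}
\end{center}
The condition $2i-u\ge3$ forces $i\ge2$, where $\Delta>0$. The table also shows that $A_u(i-1)\le A_{u+1}(i)$ for $u\le3$, that $A_2\le A_0$, and that $A_3\le A_1$. This gives the first inequality.
\end{proof}

The next two proofs use the following facts. For $0<\tau\le\tau_0$, let
\[
\theta=\frac\tau{1-\tau},\qquad\lambda=\frac1{2(1-\tau)},\qquad P(t,j)=\binom tj\tau^j(1-\tau)^{t-j}.
\]
Then
\begin{equation}\label{eq:tilt}
2^{-t}\binom tj=\lambda^t\theta^{-j}P(t,j).
\end{equation}
By Stirling's formula, $\max_jP(t,j)$ and $P(t,\lfloor\tau t\rfloor)$ are both $\Theta((1+\tau t)^{-1/2})$, with absolute constants. At $\tau=\tau_0$, we have $\lambda=1/\phi$ and $\theta=\phi^{-3}$. Since $\theta$ and $\theta/\lambda^3=8\tau(1-\tau)^2$ increase with $\tau$ on $(0,\tau_0]$, we always have $\theta\le\phi^{-3}<1/4$ and $\theta\le\lambda^3$.

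\begin{proof}[Proof of Theorem~\ref{thm:omega}]
We have $N\ge1$, and $N(k,0)=2^k$. We may therefore assume that $H\ge1$ and $m=k-3H\ge1$. Let $\tau=\min\{H/k,\tau_0\}$ and
\[
D=\sqrt{1+\tau m}\;\theta^H\lambda^{-k}.
\]
We first check that $D=\Theta(B)$. If $H>\tau_0k$, then $D=\sqrt{1+\tau_0m}\,\phi^m$. If $H\le\tau_0k$, then $\tau m=\Theta(H)$. In this case $\binom k{j-1}\le\theta\binom kj$ for $j\le H$, so $V(k,H)=\Theta\big(\binom kH\big)$, and~\eqref{eq:tilt} gives $2^k/V(k,H)=\Theta(D)$.

Now take $s=1$ and $t_0=m$, so that $\Gamma=3$ and $t_H=k$. For $h\le H$ and $t=t_h=m+3h$, equation~\eqref{eq:tilt} gives
\[
Y_t(h)\le n\,\lambda^t\theta^{-h}\,\max_jP(t,j)\sum_{d\ge0}(3\theta)^d.
\]
The sum is at most $4$, and the maximum is $O((1+\tau m)^{-1/2})$ because $t\ge m$. Furthermore,
\[
\lambda^t\theta^{-h}=\lambda^k\theta^{-H}(\theta/\lambda^3)^{H-h}\le\lambda^k\theta^{-H}.
\]
Hence $Y_{t_h}(h)=O(n/D)$. Theorem~\ref{thm:invariant} thus applies to every $n\le c_0D$, for some absolute $c_0>0$. It follows that $N\ge\max\{1,\lfloor c_0D\rfloor\}\ge c_0D/2$.
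\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:O}]
Lemma~\ref{lem:responder}(i) gives $N\le L$, which covers $H\le\tau_0k$. Part (ii) covers $H\ge k/3$. In the remaining case, let $m=k-3H\ge1$, $h=\lfloor m/\sqrt5\rfloor$ and $t=m+3h$. Since $\tau_0/(1-3\tau_0)=1/\sqrt5$, we have $h\le H$ and $h=\lfloor\tau_0t\rfloor$.

Suppose that $nV(t-1,h)>2^t$. By part (i), the responder can leave three elements with at most $h$ lies after $t-1$ queries. Exactly $3(H-h)+1$ queries remain, so by part (ii) the questioner loses. Using $V(t,h)\le2V(t-1,h)$, and~\eqref{eq:tilt} with $\tau=\tau_0$, we conclude that
\[
N\le\frac{2^t}{V(t-1,h)}\le\frac{2^{t+1}}{\binom th}=\frac{2\phi^{\,t-3h}}{P(t,h)}=O(\sqrt m\,\phi^m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We know that $N\le L$, with equality if $H=0$. Let $H\ge1$. Fix $\varepsilon\in(0,1)$, and choose a constant $q$ such that
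\[
6q+88+(1-\varepsilon/2)(1+g^{-q})\,2^q\le2^q.
\]
Let $n=\lfloor(1-\varepsilon)L\rfloor$, $s=q+15$ and $t_0=k+15-3sH$. Then $t_H=k+15$, and $t_0\ge k/2$ for large $k$.

Uniformly for $t\ge k/2$ and $1\le j\le H$, we have $\binom t{j-1}=o(1)\binom tj$. Hence $Y_t(h)\sim n2^{-t}\binom th$, uniformly for such $t$ and for $h\le H$. For each fixed integer $d$, we also have $\binom{k+d}H\sim V(k,H)$, and so
\begin{equation}\label{eq:end}
Y_{k+d}(H)\le(1-\varepsilon+o(1))\,2^{-d}.
\end{equation}
In addition, $Y_{t_{h-1}}(h-1)=o(1)\,Y_{t_h}(h)$ uniformly for $1\le h\le H$, because $s$ is constant. With $d=15$ in~\eqref{eq:end}, the hypothesis of Theorem~\ref{thm:invariant} therefore holds for large $k$.

Follow that strategy for $t=k-q$ queries, and consider $h=H$, where $v=q+13$. If $2i-u\le-2$, then at most one candidate is left. Otherwise $i=v-(2i-u)\le q+14<s$. The index at $H-1$ is then $i-s<0$, so $F_t(H-1)=0$. By~\eqref{eq:inv}, and~\eqref{eq:end} with $d=-q$, for large $k$ we have
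\[
F_t(H)\le6i+4+(1+g^{-q})\,Y_{k-q}(H)\le2^q.
\]
Every candidate has exactly $H$ lies, so binary search with the last $q$ queries leaves at most one. Thus $N\ge\lfloor(1-\varepsilon)L\rfloor$ for large $k$. Since $L\to\infty$ and $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Omitted proofs of Section~\ref{sec:third}}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Call a set \emph{forbidden} if it is an edge or an independent triple. It suffices to eliminate one element from each forbidden set. To each such set $I$ we assign a probability vector $\pi_I$ supported on $I$. An edge receives the weights $(\frac12,\frac12)$. An independent triple receives the weights $(\frac12,\frac14,\frac14)$, where the weight $\frac12$ goes to an arbitrary element, called its \emph{head}.

We claim that for every convex combination $\pi$ of these vectors, some set $Q$ has $\pi(Q)\in[\frac25,\frac35]$. Suppose not. Every element has weight at most $\frac12$, and hence less than $\frac25$. Call an element \emph{heavy} if its weight exceeds $\frac15$. Any two heavy elements together weigh more than $\frac25$, and hence more than $\frac35$.

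Suppose first that at most two elements are heavy, and discard one of them if there are two. The remaining elements weigh more than $\frac35$ in total. Add them one at a time, beginning with the heavy one if there is one. The running total cannot jump over $[\frac25,\frac35]$, which is a contradiction.

So there are three heavy elements. As the graph is triangle-free, we can name them $a,b,c$ so that $b$ and $c$ are not adjacent, and so that $a$ is the head if the triple is independent. Then
\[
\pi(a)+2\pi(b)+2\pi(c)=\tfrac12\pi(\{a,b\})+\tfrac12\pi(\{a,c\})+\tfrac32\pi(\{b,c\})>\tfrac52\cdot\tfrac35=\tfrac32.
\]
However, the same linear form is at most $\frac32$ on every $\pi_I$. For an edge, this holds because $I\ne\{b,c\}$. For $I=\{a,b,c\}$, it holds because $a$ is the head. Any other triple puts weight at most $\frac34$ on $\{a,b,c\}$. This contradiction proves the claim.

We finish with the method of exponential weights~\cite{LW}. Fix $\alpha>0$ such that $\gamma=\frac25(1-e^{-\alpha})$ exceeds $\alpha\tau$. Let $y_I$ be the average number of lies of the elements of $I$, weighted by $\pi_I$, and let $\Phi=\sum_Ie^{-\alpha y_I}$. Initially $\Phi\le n^3$. At each step, ask the set $Q$ that the claim provides for $\pi=\Phi^{-1}\sum_Ie^{-\alpha y_I}\pi_I$.

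The response charges a lie to a set $Q'$, which is $Q$ or its complement, so $\pi(Q')\ge\frac25$. Each $y_I$ increases by $\pi_I(Q')\in[0,1]$. Since $e^{-\alpha x}\le1-(1-e^{-\alpha})x$ on $[0,1]$, the potential $\Phi$ is multiplied by at most $1-\gamma$. After $k$ queries, every forbidden set therefore satisfies $y_I\ge(\gamma k-3\ln n)/\alpha$. For large $k$ this exceeds $\tau k\ge H$, so some element of $I$ is no longer a candidate.
\end{proof}

\end{document}
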